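\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}[section]
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cM}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cY}{\mathscr Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\allowdisplaybreaks

\begin{document}
\title{The optimal node size of MSR codes:\\ Sharp exponents for rack-aware storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how small the nodes of an MDS array code can be if a failed node is to be repaired with the least possible traffic between racks. Consider $\bar n$ racks of $u$ nodes, a code of dimension $k=\bar ku+v$, and $\bar d$ helper racks. Put $\bar s=\bar d-\bar k+1$ and $\theta=\bar s(u-v)$. Chen and Barg obtained optimal repair with node size $l=\bar s^{\bar n}$. We show that over large enough fields it is attained with $(u-v)l\le(4\theta)^{\lceil(\bar k-1)/\theta\rceil}$, for every number of racks.

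We also prove two lower bounds for linear codes. They show that the exponent is asymptotically optimal as $\theta\to\infty$: for every number of racks if $u-v=\bar s^{o(1)}$, and for every rack size if the racks are numerous. In particular, we find the degree of polynomial growth of the smallest node size at almost every fixed rate.

Finally, the bounds imply that for large racks, adding racks to the system forces the node size to increase.
\end{abstract}

\section{Introduction}
An MDS array code protects stored data with the least possible redundancy. If it also restores a failed node by downloading the least possible amount of data, it is called a minimum-storage regenerating (MSR) code \cite{Dimakis}. The price of this property is a large node size, or sub-packetization. For homogeneous storage, small nodes suffice at rates up to about $1/2$ \cite{RSK}. For a fixed number of parities, the node size must be exponential in the dimension \cite{AG}; earlier bounds appear in \cite{TWB,GTC}. For the rates in between, Duursma and Wang \cite{DW} proposed codes with polynomial node size, subject to the nonvanishing of a determinant. This condition was recently proved for the families with rates up to about $3/4$ \cite{WangEtAl}.

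\subsection{Node size in the rack model}
In the rack-aware model \cite{HLZ,HLSH}, the $n=\bar nu$ nodes are placed in $\bar n$ racks, and only the traffic between racks is counted. Write the code dimension as $k=\bar ku+v$ with $0\le v<u$. Let $\bar d$ be the number of helper racks, and put
\begin{equation}\label{eq:par}
\bar s=\bar d-\bar k+1,\qquad w=u-v,\qquad \theta=\bar sw,\qquad D=\frac{\bar k-1}{\theta}.
\end{equation}

The main theorem of Chen and Barg \cite{CB} gives MSR codes for all parameters of this model, with node size $l=\bar s^{\bar n}$. Hou, Lee, and Han \cite{HLH} showed that over a large field, a homogeneous $(\bar n,\bar k,\bar d)$ MSR code can be converted into a rack-aware code with the same node size. Among the explicit constructions for all parameters, the smallest node sizes that we know are $\bar s^{\lceil\bar n/w\rceil}$, due to Zhou and Zhang \cite{ZZ}, and $\bar s^{\lceil\bar n/(\bar s+1)\rceil}$, due to Zhao, Wu, and Cheng \cite{ZWC}. The lower bound of \cite{CB} assumes optimal access and $v=0$, and a bound without the access assumption was asked for in \cite{ZZ}.

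\subsection{Main results}
We show that the right exponent is $\lceil D\rceil$. Theorem~\ref{thm:upper} gives codes for all parameters with
\[
wl\le(4\theta)^{\lceil D\rceil}.
\]
For $D\le1$ their node size is $\bar s$, which is the smallest possible value. For instance, if $u=8$, $k=200$, and $\bar d=29$, then $l=5$ for every $\bar n\ge30$. At $\bar n=30$ the codes of \cite{CB}, \cite{ZZ}, and \cite{ZWC} have node sizes $5^{30}$, $5^4$, and $5^5$. Unlike those codes, ours use a large field, and the basis in each rack is chosen generically.

We then prove two lower bounds for linear codes, with no assumption on access. Theorem~\ref{thm:any} holds for every number of racks, and matches the construction when $\bar s\to\infty$ and $w=\bar s^{o(1)}$. For example, fix $u$ and $v$, let $\bar d=\bar n-1$, and let the rate $k/n$ tend to $R\in(0,1)$. Then the smallest node size is
\begin{equation}\label{eq:rate}
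n^{\left\lceil\frac{R}{(1-R)(u-v)}\right\rceil+o(1)}
\end{equation}
whenever the fraction is not an integer.

Theorem~\ref{thm:many} holds when the number of racks is large. It matches the construction as $\theta\to\infty$, whatever the relative sizes of $\bar s$ and $w$. It also shows that the restriction on $w$ above reflects a real effect. For $\bar s=2$, $v=0$, and $\bar k=3u+1$, node size $16$ suffices if $\bar n=\bar d+1$ and $u\geq3$ \cite{ZZ}, while for many racks the smallest node size is $u^{1+o(1)}$.

The precise asymptotic statement, and the cases that it leaves open, are given in Section~\ref{sec:exp}.

\section{Problem statement and lower bounds}
An $(n,k,l)$ array code over a finite field $F$ is a $kl$-dimensional subspace of $(F^l)^n$, whose $n$ coordinates are called nodes. It is MDS if any $k$ nodes determine the codeword. We write $[m]=\{1,\dots,m\}$, and $\log$ denotes the logarithm to base 2.

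\begin{definition}[{\sc Repair scheme} \cite{CB}]\label{def:repair}
For every node and every rack not containing it, fix a linear map on the contents of the rack. Its value is the \emph{message} of the rack for that node. These maps form a \emph{repair scheme} of degree $\bar d$ if every node is determined by the other nodes of its own rack together with the messages of any $\bar d$ other racks.
\end{definition}

\subsection{Optimal repair}
By the cut-set bound \cite{HLZ,HLSH}, the $\bar d$ messages contain at least $\bar dl/\bar s$ symbols of $F$ if the code is MDS. An MDS code has \emph{optimal repair} if it has a scheme that attains this value for every node and every set of $\bar d$ helper racks. Let $l^*=l^*(\bar n,\bar k,\bar d,u,v)$ be the smallest node size of such a code over any finite field. Throughout the paper we assume that
\[
2\le\bar k<\bar d\le\bar n-1 .
\]
In the omitted cases, $\bar k=1$ or $\bar d=\bar k$, the bound is met with $l=1$ by the code of \cite{CB} for $\bar k$ helper racks.

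Our lower bounds rest on the following structure.

\begin{definition}
Subspaces $S_1,\dots,S_m$ of a vector space $V$ form an \emph{$\bar s$-family} if for every $j$ there are invertible operators $A_{j,1}=I,A_{j,2},\dots,A_{j,\bar s}$ on $V$ such that $A_{j,\nu}S_i=S_i$ for all $i\ne j$ and all $\nu$, and the sum $\sum_\nu A_{j,\nu}S_j$ is direct.
\end{definition}

\begin{lemma}\label{lem:family}
Suppose that a code with node size $l$ has optimal repair. Then $\bar s$ divides $l$. Moreover, let $V$ be a space of dimension $wl$ over the algebraic closure of $F$.

(a) There is an $\bar s$-family of $\bar k-1$ subspaces of $V$, each of dimension $l/\bar s$. This is true even if the messages may depend on the set of helper racks.

(b) For schemes as in Definition~\ref{def:repair}, there are $\bar n-1$ subspaces of $V$ of dimension $l/\bar s$, any $\bar k-1$ of which form an $\bar s$-family.
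\end{lemma}

The proof, in Appendix~\ref{app:family}, adapts the reduction used for homogeneous storage in \cite{TWB,GTC,AG}. There the translates of $S_j$ fill the whole space, while here they fill only a $1/w$ part of it.

\subsection{Lower bounds on the node size}
In both theorems, $0<\eps\le1/2$ is arbitrary and
\[
a=\lceil(1-\eps)D\rceil .
\]

\begin{theorem}\label{thm:any}
For every number of racks,
\[
l^*\ge\bar s^{(1-5\lambda)a},\qquad\text{where }\ \lambda=\sqrt{\frac{\log(16w/\eps)}{\log\bar s}} .
\]
The same bound holds if the messages may depend on the set of helper racks.
\end{theorem}

\begin{theorem}\label{thm:many}
Given $\bar k,\bar d,u,v$, for all sufficiently large $\bar n$ we have
\[
wl^*\ge\frac\eps8\left(\frac{\eps\,\theta}{5000\,\log\theta\,\log\bar k}\right)^{a}.
\]
\end{theorem}

The proofs occupy Appendices~\ref{app:heavy}--\ref{app:many}. As in Alrabiah and Guruswami \cite{AG}, we study the operators that preserve some of the subspaces $S_j$. We use them to find a quotient space to which almost all the contribution comes from a small random set of the $S_j$. A counting argument then shows that such quotients can be common only if the dimension is large.

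\section{Codes with small node size for all parameters}
The construction has two steps. We first build an MDS code with one coordinate per rack, in which a $1/w$ part of each coordinate can be repaired. We then divide each rack into nodes. Put
\[
p=\lceil D\rceil,\qquad N=p\theta,\qquad b=N+1-\bar k,\qquad \beta=p\binom{N-1}{p-1},\qquad l=\bar s\beta .
\]
Thus $0\le b<\theta$ and $wl=\theta\beta=p\binom Np$.

Let $\gamma(z)=(1,z,\dots,z^{N-1})$. Let $\cM$ be the space of multilinear forms $f(y_0;y_1,\dots,y_p)$ on $F^N$ that are alternating in $y_1,\dots,y_p$ and satisfy
\begin{equation}\label{eq:rel}
\sum_{g=0}^p(-1)^gf(y_g;y_0,\dots,y_{g-1},y_{g+1},\dots,y_p)=0 .
\end{equation}
The left-hand side is an alternating $(p+1)$-form, so
\begin{equation}\label{eq:dimM}
\dim\cM\ge N\binom Np-\binom N{p+1}=\frac{(N+1)wl}{p+1}.
\end{equation}

\begin{construction}\label{con}
{\rm Choose $z_1,\dots,z_{\bar n+b}\in F$ with distinct $\theta$th powers. Encode $(f_0,\dots,f_p)\in\cM^{p+1}$ as $(x_1,\dots,x_{\bar n+b})$, where $x_i\in F^{wl}$ is the following tuple of alternating $p$-forms:
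\[
x_i=\Big(f_\nu(\gamma(z_i);\,\cdot\,)-z_i^\theta f_{\nu-1}(\gamma(z_i);\,\cdot\,)\Big)_{\nu=1,\dots,p}.
\]
The code $\cD$ consists of the words $(x_1,\dots,x_{\bar n})$ obtained when $x_{\bar n+1}=\dots=x_{\bar n+b}=0$.}
\end{construction}

Let us explain where the parts of this construction come from. The space $\cM$ is the message space of the determinant codes of Elyasi and Mohajer \cite{EM}, written in the multilinear language of \cite{DLW}. For $p=1$ the construction is a shortened product-matrix code \cite{RSK}. The parameter $N=p\theta$ and the form of the MDS argument follow \cite{DW}. Our coordinates are $p$ times larger than in \cite{DW}, and in return repair reduces to interpolation in one variable, so no determinant condition arises. The gain from the racks comes from designing the code for $\bar k-1+\theta$ helpers and using only $\bar k-1+\bar s$.

\begin{lemma}\label{lem:outer}
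(a) Fix $h\in[\bar n]$. Each coordinate $x_i$, $i\ne h$, of $\cD$ has a linear message of $\beta$ symbols with the following property. For every $\bar d$-set $\cH\subset[\bar n]\setminus\{h\}$ there is a surjective linear map $\Pi_{h,\cH}:F^{wl}\to F^l$ such that the messages from $\cH$ determine $\Pi_{h,\cH}x_h$.

(b) $\cD$ is an $(\bar n,\bar k,wl)$ MDS array code.
\end{lemma}

\begin{IEEEproof}
{\sc I. Repair.} Put
\[
Q_\nu(z)=f_\nu(\gamma(z);\gamma(z_h),\,\cdot\,),\qquad P(z)=\big(Q_\nu(z)-z^\theta Q_{\nu-1}(z)\big)_{\nu=1,\dots,p}.
\]
Each $Q_\nu$ is a polynomial of degree less than $N$ whose coefficients are alternating $(p-1)$-forms on $F^N/\langle\gamma(z_h)\rangle$. Hence $P$ has degree less than $N+\theta$ and takes values in a space of dimension $\beta$. The message of coordinate $i$ is $P(z_i)$, which is a linear function of $x_i$.

Suppose that $P=0$. Then $Q_p=z^NQ_0$, so $Q_0=0$, and all the $Q_\nu$ vanish. It follows that $f_\nu(y;\gamma(z_h),\cdot)=0$ for all $y$. Now \eqref{eq:rel} with $y_0=\gamma(z_h)$ gives $x_h=0$. Therefore $x_h=\Gamma(P)$ for some linear map $\Gamma$, which we extend to all polynomials of degree less than $N+\theta$ with values in $F^\beta$.

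We know $P$ at the $\bar d$ helper points, and it vanishes at the $b$ shortened points. These are $N+\bar s$ points in all. The polynomials that vanish at all of them form a space $Z$ of dimension $(\theta-\bar s)\beta=wl-l$. Thus $x_h$ is known modulo $\Gamma(Z)$, a subspace of codimension at least $l$.

{\sc II. MDS property.} Suppose that $x_i=0$ for all $i$ in a set $I\subset[\bar n+b]$ of size $N+1$. Write $\gamma_i=\gamma(z_i)$. Then $f_\nu(\gamma_i;\cdot)=z_i^{\nu\theta}f_0(\gamma_i;\cdot)$ for $i\in I$. For distinct $i_0,\dots,i_p\in I$, relation \eqref{eq:rel} gives
\[
\sum_{g=0}^p(-1)^gz_{i_g}^{\nu\theta}\,f_0(\gamma_{i_g};\gamma_{i_0},\dots,\gamma_{i_{g-1}},\gamma_{i_{g+1}},\dots,\gamma_{i_p})=0,\qquad\nu=0,\dots,p .
\]
This is a Vandermonde system, so all the values of $f_0$ in it are zero. For each $i\in I$ the vectors $\gamma_j$, $j\in I\setminus\{i\}$, form a basis of $F^N$, and hence $f_0(\gamma_i;\cdot)=0$. Consequently all the $f_\nu$ vanish. Together with \eqref{eq:dimM}, this shows that the code of length $\bar n+b$ is MDS of dimension $N+1$. Shortening it in $b$ coordinates gives (b).
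\end{IEEEproof}

\begin{theorem}\label{thm:upper}
Let $p=\lceil D\rceil$. Over every finite field with $|F|>2ln^{\bar du+1}$ there is an $(n,k,l)$ MDS array code with optimal repair from any $\bar d$ helper racks, where
\[
l=\bar s\,p\binom{p\theta-1}{p-1}\le\frac{(4\theta)^p}{w}.
\]
In particular, $l^*=\bar s$ for all $\bar n$ if $\bar k\le\bar s(u-v)+1$.
\end{theorem}

\begin{IEEEproof}
Since $\theta\le n$, the field has at least $|F|/\theta\ge2n\ge\bar n+b$ distinct $\theta$th powers, so Construction~\ref{con} applies. Take the direct sum of $\cD$ and $vl$ copies of an $[\bar n,\bar k+1]$ Reed--Solomon code. It has dimension $kl$ over $F$, and its coordinates $\hat x_1,\dots,\hat x_{\bar n}$ lie in $F^{ul}$. The entries of any $j$ coordinates span a space of linear functionals of dimension $\min(ju,k)\,l$.

Node $g$ of rack $i$ stores $G_{i,g}\hat x_i$, where $G_{i,g}$ is an $l\times ul$ matrix. We choose these matrices generically, as is done for the coefficients in \cite{HLSH,HLH}.

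{\sc I. MDS property.} Consider $k$ nodes, of which $k_i$ lie in rack $i$. They determine the codeword if a determinant of order $kl$ is nonzero. Rado's theorem \cite{Rado} states that one can choose $n_i$ vectors from each subspace $E_i$, all linearly independent, provided that $\dim\sum_{i\in I}E_i\ge\sum_{i\in I}n_i$ for every $I$. Take $E_i$ to be the span of the entries of $\hat x_i$, and $n_i=k_il$. The condition holds because $\sum_{i\in I}k_i\le\min(|I|u,k)$. Hence the determinant is a nonzero polynomial in the entries of the $G_{i,g}$.

{\sc II. Repair.} If the code is MDS, then the nodes of rack $i$ determine $\hat x_i$, since $k\ge u$. The rack can therefore send the message of Lemma~\ref{lem:outer}, which has $l/\bar s$ symbols. Node $g$ of rack $h$ is repaired from $\cH$ if $\Pi_{h,\cH}x_h$ and the vectors $G_{h,g'}\hat x_h$, $g'\ne g$, determine $\hat x_h$. This is the nonvanishing of a determinant of order $ul$. It is a nonzero polynomial because $\Pi_{h,\cH}$ has rank $l$.

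The product of all these determinants has degree at most
\[
kl\binom nk+uln\binom{\bar n-1}{\bar d}\le2ln^{\bar du+1}<|F|,
\]
so it is nonzero for some choice of the matrices. Finally, $\binom{p\theta-1}{p-1}\le\theta^{p-1}p^p/p!\le(\ee\theta)^{p-1}$ and $p\ee^{p-1}\le4^p$. For $p=1$ we get $l=\bar s$, which is optimal by Lemma~\ref{lem:family}.
\end{IEEEproof}

We note that codes in which each helper rack sends one symbol were obtained earlier in \cite{HLSH} for restricted parameters.

\section{The optimal exponent}\label{sec:exp}
\begin{corollary}\label{cor}
Let the parameters vary so that $\theta\to\infty$, while $D$ is constant, tends to a non-integer limit, or tends to infinity. Then
\[
wl^*=\theta^{(1+o(1))\lceil D\rceil}
\]
in each of the following cases.

(a) $w=\bar s^{o(1)}$, and $\bar n>\bar d$ is arbitrary. Here the formula reads $l^*=\bar s^{(1+o(1))\lceil D\rceil}$.

(b) $\log\bar k=\theta^{o(1)}$, and $\bar n$ is sufficiently large in terms of the other parameters.
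\end{corollary}

\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:upper}. Take $\eps=1/\log\theta$, so that $a=(1-o(1))\lceil D\rceil$. In case (a) we have $\lambda\to0$ and apply Theorem~\ref{thm:any}. In case (b) we apply Theorem~\ref{thm:many}.
\end{IEEEproof}

Formula \eqref{eq:rate} is case (a) with $D\to R/((1-R)w)$. The hypothesis $w=\bar s^{o(1)}$ cannot be weakened if the formula for $l^*$ in (a) is to hold for all $\bar n$. Indeed, for constant $D>1$, case (b) gives $l^*=\bar s^{\lceil D\rceil}w^{\lceil D\rceil-1}\theta^{o(1)}$.

The corollary does not give the exact exponent for bounded $\theta$, a question that includes homogeneous storage with a fixed number of parities. Nor does it cover large $w$ with few racks, or values of $D$ that approach an integer from above. The threshold for $\bar n$ in (b) comes from a compactness argument and is not explicit.

\appendices
\section{Proof of Lemma~\ref{lem:family}}\label{app:family}
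Extend the scalars to the algebraic closure, still denoted by $F$. This preserves all ranks. Put $m=\bar k-1$ and puncture the code to $\bar d+1$ racks. Label them $0,1,\dots,m$ and $1',\dots,\bar s'$, and call the last $\bar s$ of them parity racks.

Let $P$ be the dual of the punctured code, and let $\pi_i:P\to F^{ul}$ be the restriction to rack $i$. The code $P$ is MDS and has dimension $(\bar su-v)l$ over $F$. Hence its restriction to any $\bar s$ racks is injective, and its restriction to any $\bar s-1$ racks is surjective. Let $P_\nu$ be the subspace of $P$ that vanishes on all the parity racks except $\nu'$. Then $\dim P_\nu=wl$, and $\pi_0,\dots,\pi_m$ are injective on $P_\nu$.

Fix one node in each rack. The repair of the fixed node of rack $j\in[m]$ from the other $\bar d$ racks gives an $l$-dimensional space $W_j\subset P$ on which $\pi_j$ is injective. For $i\ne j$, the space $\pi_iW_j$ lies in the span of the functionals sent by rack $i$. The $\bar d$ numbers $\dim\pi_iW_j$ have sum at most $\bar dl/\bar s$, while any $\bar s$ of them have sum at least $l$. Since $\bar d>\bar s$, they all equal $l/\bar s$. It also follows that $\pi_iW_j$ is the whole span of the functionals sent by rack $i$.

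The injective map $W_j\to\bigoplus_\nu\pi_{\nu'}W_j$ is therefore bijective. Thus $W_j=\bigoplus_\nu W_{j,\nu}$, where $W_{j,\nu}=W_j\cap P_\nu$ has dimension $l/\bar s$. Comparing dimensions, we obtain
\begin{equation}\label{eq:align}
\pi_iW_{j,\nu}=\pi_iW_j\qquad\text{for all }\nu\text{ and all }i\in\{0,\dots,m\}\setminus\{j\}.
\end{equation}

As $F$ is infinite, there is a linear map $\rho:F^{ul}\to V$ that is injective on all the spaces $\pi_iP_\nu$, $0\le i\le m$, and $\pi_jW_j$. Then $\rho\pi_i$ restricts to an isomorphism $M_{i,\nu}:P_\nu\to V$. Put
\[
S_j=\rho\pi_0W_j,\qquad C_{j,\nu}=M_{j,\nu}M_{0,\nu}^{-1},\qquad A_{j,\nu}=C_{j,1}^{-1}C_{j,\nu}.
\]
By \eqref{eq:align}, $C_{j,\nu}S_i=\rho\pi_jW_{i,\nu}$. For $i\ne j$ this space does not depend on $\nu$, and for $i=j$ these $\bar s$ spaces are independent. This proves (a).

For (b), fix rack $0$, and choose one map $\rho$ that serves all the finitely many choices of the other $\bar d$ racks. The space $S_j$ is the image under $\rho$ of the span of the functionals that rack $0$ sends for the fixed node of rack $j$. It therefore depends on $j$ only. \hfill\IEEEQED

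\section{A counting lemma}\label{app:heavy}
The notation introduced here is used in the rest of the paper. Both theorems follow from $l\ge\bar s$ if $a=1$. We therefore assume that $a\ge2$, so that $D>1$ and $a\le D+1$.

Let $S_1,\dots,S_m\subset V$ be an $\bar s$-family, where $m=D\theta$, $\dim V=L=wl$, and $\dim S_j=L/\theta$. Let $\mu$ be the maximum of $\sum_j\dim(U\cap S_j)/\dim U$ over the nonzero subspaces $U$. Taking $U=V$ shows that $\mu\ge D$. The function $\sum_j\dim(U\cap S_j)-\mu\dim U$ is supermodular, so its maximizers are closed under sums. Let $X$ be the largest of them, and put $x=\dim X$ and $T_j=X\cap S_j$.

For $J\subset[m]$ and a subspace $K\subset X$, let
\[
e_J(K)=\sum_{j\notin J}\dim\big((T_j+K)/K\big),\qquad\codim K=x-\dim K .
\]
By the choice of $X$,
\begin{equation}\label{eq:ss}
e_\emptyset(K)\ge D\codim K .
\end{equation}
Put $\delta=\eps D/4$. Call $J$ \emph{heavy} if $e_J(K)<\delta\codim K$ for some $K$. Supersets of heavy sets are heavy, and the empty set is not heavy. Let $J_t$ consist of the first $t$ elements in a uniformly random ordering of $[m]$.

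Finally, let $\cB_J$ be the algebra of operators $B$ on $V$ such that $BS_j\subset S_j$ for all $j\notin J$. We write $J+j$ for $J\cup\{j\}$, and note that $A_{j,\nu}\cB_J\subset\cB_{J+j}$.

\begin{lemma}\label{lem:rare}
If $y:=16\ee t/(\eps m)\le1/2$, then $\Pr(J_t\text{ is heavy})\le8xy^a/\eps$.
\end{lemma}

\begin{IEEEproof}
For $c\ge0$ let $g_J(c)=\max_K\,(c\codim K-e_J(K))\ge0$. Put $\eta=\eps/2$. We claim that
\begin{equation}\label{eq:step}
\sum_{j\notin J}\big(g_{J+j}(c)-g_J(c)\big)\le\frac{c+1}{\eta}\,g_J(c+1+\eta).
\end{equation}
Let $K_0$ maximize the supermodular function $H(K)=(c+1)\codim K-e_J(K)$. Then $H(K+K_0)\ge H(K)$ for every $K$. Hence the maximum in
\[
g_{J+j}(c)=\max_K\big(H(K)-\codim(K+T_j)\big)
\]
is attained at some $K\supset K_0$. It follows that $g_{J+j}(c)\le g_J(c)+\dim((T_j+K_0)/K_0)$. The sum in \eqref{eq:step} is thus at most $e_J(K_0)$. Since $H(K_0)\ge H(X)=0$, we have $e_J(K_0)\le(c+1)\codim K_0$ and $g_J(c+1+\eta)\ge\eta\codim K_0$. This proves \eqref{eq:step}.

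Let $G_i(c)=\mathbb E\,g_{J_i}(c)$. As $t\le m/2$, inequality \eqref{eq:step} gives
\[
G_{i+1}(c)\le G_i(c)+\frac{4(c+1)}{\eps m}G_i(c+1+\eta),\qquad i<t .
\]
Iterating, with $c_i=2\delta+i(1+\eta)$, we obtain
\[
G_t(2\delta)\le\sum_{i=0}^t\binom ti\Big(\frac{4c_i}{\eps m}\Big)^iG_0(c_i).
\]
By \eqref{eq:ss}, $G_0(c_i)=0$ unless $c_i>D$, which forces $i>(1-\eps)D$ and so $i\ge a$. For such $i$ we have $c_i\le2i$ and $G_0(c_i)\le2ix\le2^ix$. Using $\binom ti\le(\ee t/i)^i$, we get $G_t(2\delta)\le x\sum_{i\ge a}y^i\le2xy^a$. A heavy set has $g_J(2\delta)>\delta\ge\eps/4$, and Markov's inequality completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:any}}\label{app:any}
We may assume that $\lambda<1/5$ and $l\le\bar s^a$. We will show that a small random set is heavy with probability at least $x^{1-2\lambda}/(2L)$.

For subspaces $U,W\subset V$, let $\rk_J(U,W)$ be the dimension of the image of $\cB_J$ in $\Hom(U,V/W)$. For $\tau\ge0$ put
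\[
\phi_J(U,\tau)=\min_W\big(\rk_J(U,W)+\tau\dim W\big).
\]

\begin{lemma}\label{lem:grow}
For $j\notin J$ and $\tau_1,\tau_2\ge0$,
\[
\phi_{J+j}(X,\tau_1+\tau_2)\ge\phi_J(X,\tau_1)+(\bar s-1)\,\phi_J(T_j,\tau_2).
\]
\end{lemma}

\begin{IEEEproof}
Fix $W$. Put $Z_\nu=\sum_{i\le\nu}A_{j,i}S_j$, and for $\nu\ge2$ let $W_\nu=\{y\in S_j:A_{j,\nu}y\in W+Z_{\nu-1}\}$. The translates of $S_j$ are independent, so $\dim W_\nu=\dim(W\cap Z_\nu)-\dim(W\cap Z_{\nu-1})$. Hence $\sum_\nu\dim W_\nu\le\dim W$.

Let $d_\nu$ be the dimension of the image of $\sum_{i\le\nu}A_{j,i}\cB_J$ in $\Hom(X,V/W)$. The further map to $\Hom(T_j,V/(W+Z_{\nu-1}))$ annihilates the terms with $i<\nu$. It sends $A_{j,\nu}\cB_J$ onto a space of dimension $\rk_J(T_j,W_\nu)$. Thus $d_\nu-d_{\nu-1}\ge\rk_J(T_j,W_\nu)$, and
\[
\rk_{J+j}(X,W)+(\tau_1+\tau_2)\dim W\ge\rk_J(X,W)+\tau_1\dim W+\sum_{\nu=2}^{\bar s}\big(\rk_J(T_j,W_\nu)+\tau_2\dim W_\nu\big).
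\]
Minimizing over $W$ proves the lemma.
\end{IEEEproof}

Next we need the tensor product theorem for multifiltered spaces. It is due to Faltings and W\"ustholz \cite{FW}; see also \cite{Totaro}. A proof valid in every characteristic is given in \cite[Thm.~0.7]{Andre}. The theorem says that the maximal slope is additive under tensor products. For filtrations with breaks $0$ and $1$, it implies the following statement.

\begin{theorem}\label{thm:FW}
Let $E_j\subset E$ and $W_j\subset W$ be finite families of subspaces of finite-dimensional spaces. Suppose that $\sum_j\dim(E'\cap E_j)\le c_1\dim E'$ for all $E'\subset E$, and $\sum_j\dim(W'\cap W_j)\le c_2\dim W'$ for all $W'\subset W$. Then every subspace $Y\subset E\otimes W$ satisfies
\[
\sum_j\dim\big(Y\cap(E_j\otimes W+E\otimes W_j)\big)\le(c_1+c_2)\dim Y .
\]
\end{theorem}

\begin{lemma}\label{lem:cover}
If $J$ is not heavy, then $\sum_{j\notin J}\phi_J(T_j,\tau)\ge\delta\,\phi_J(X,\tau)$.
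\end{lemma}

\begin{IEEEproof}
Let $E$ be the dual space of $\cB_J$, and let $\iota:V\to E\otimes V=\Hom(\cB_J,V)$ be the evaluation map. Then $\rk_J(U,W)$ is the least dimension of a subspace $E'$ such that $\iota U\subset E'\otimes V+E\otimes W$. For $j\notin J$ choose $E_j$ and $W_j$ with
\[
\iota T_j\subset E_j\otimes V+E\otimes W_j,\qquad\dim E_j+\tau\dim W_j=\phi_J(T_j,\tau).
\]

For $c\ge0$ let $E(c)$ maximize $\sum_j\dim(E'\cap E_j)-c\dim E'$ over $E'\subset E$. By maximality, the images of the $E_j$ in $E/E(c)$ satisfy the hypothesis of Theorem~\ref{thm:FW} with constant $c$. The maximum is a piecewise linear function of $c$, with derivative $-\dim E(c)$ at all but finitely many points. It equals $\sum_j\dim E_j$ at $c=0$ and vanishes for large $c$. Therefore $\int_0^\infty\dim E(c)\,dc=\sum_j\dim E_j$. Define $V(c)\subset V$ from the $W_j$ in the same way.

Let $c_1+c_2=\delta'<\delta$, and let $K$ be the kernel of the map
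\[
X\to(E/E(c_1))\otimes(V/V(c_2))
\]
induced by $\iota$. Theorem~\ref{thm:FW}, applied to the image of this map, gives $e_J(K)\le\delta'\codim K$. As $J$ is not heavy, $K=X$. Consequently
\[
\phi_J(X,\tau)\le\dim E(c_1)+\tau\dim V(\delta'-c_1).
\]
Integrate over $0\le c_1\le\delta'$ and let $\delta'\to\delta$.
\end{IEEEproof}

We combine the two lemmas by means of the potential
\[
\Phi_J(U)=\lambda(1-\lambda)\int_0^\infty\phi_J(U,\tau)\,\tau^{\lambda-2}\,d\tau .
\]
This transform takes the function $\min(A,B\tau)$ to $A^\lambda B^{1-\lambda}$. Since $\cB_J$ contains the identity, we have $\min(1,x\tau)\le\phi_J(X,\tau)\le\min(Lx,L\tau)$. Hence
\begin{equation}\label{eq:range}
x^{1-\lambda}\le\Phi_J(X)\le Lx^\lambda .
\end{equation}

Put $\alpha=\bar s^{-\lambda}$, so that $\alpha^\lambda=\eps/(16w)$. Lemma~\ref{lem:grow} with $\tau_1=(1-\alpha)\tau$ and $\tau_2=\alpha\tau$ gives
\[
\Phi_{J+j}(X)\ge(1-\alpha)^{1-\lambda}\Phi_J(X)+(\bar s-1)\alpha^{1-\lambda}\Phi_J(T_j).
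\]
Note that $(\bar s-1)\delta/m\ge\eps/(8w)=2\alpha^\lambda$. If $J$ is not heavy, Lemma~\ref{lem:cover} now shows that the average of $\Phi_{J+j}(X)$ over $j\notin J$ is at least $(1-\alpha+2\alpha)\Phi_J(X)$.

Let $Y_i$ be the expectation of $\Phi_{J_i}(X)$ times the indicator that $J_i$ is not heavy. Let $q_i$ be the probability that $J_i$ is the first heavy set in the sequence. Then
\[
Y_{i+1}\ge(1+\alpha)Y_i-Lx^\lambda q_{i+1}.
\]
Divide by $(1+\alpha)^{i+1}$, sum over $i<t$, and use \eqref{eq:range}. For $t\le m$ this gives
\begin{equation}\label{eq:often}
\Pr(J_t\text{ is heavy})\ge\frac{x^{1-2\lambda}}L-(1+\alpha)^{-t}.
\end{equation}
Take $t=\lceil\alpha^{-1}\log(2L)\rceil$. Since $1+\alpha\ge2^\alpha$, the right-hand side is at least $x^{1-2\lambda}/(2L)$.

It remains to estimate the number $y$ of Lemma~\ref{lem:rare}. We have $2L\le\bar s^{a+1}\le\bar s^{3D}$, so $t\le4D\bar s^\lambda\log\bar s$. Put $\zeta=\lambda\ln\bar s=\lambda^{-1}\ln(16w/\eps)$. Then $\zeta>17$ and $\ln\bar s\le\zeta^2/3$, whence $4\ee\log\bar s\le6\zeta^2\le\ee^{\zeta/2}=\bar s^{\lambda/2}$. Therefore
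\[
y\le\frac{16}{\eps w}\cdot4\ee\log\bar s\cdot\bar s^{\lambda-1}\le\bar s^{\lambda^2+3\lambda/2-1}\le\bar s^{2\lambda-1}\le\frac12 .
\]
In particular, $t\le m$. Comparing \eqref{eq:often} with Lemma~\ref{lem:rare}, we find that
\[
L^{1+2\lambda}\ge Lx^{2\lambda}\ge\frac\eps{16}\,\bar s^{(1-2\lambda)a}.
\]
Thus $L\ge\frac\eps{16}\bar s^{(1-4\lambda)a}$, and $l=L/w\ge\bar s^{(1-4\lambda)a-\lambda^2}\ge\bar s^{(1-5\lambda)a}$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}
Only finitely many values of $l$ violate the bound, and they all have $L=wl\le\theta^a$. It is therefore enough to prove the bound for a value of $l$ with $L\le\theta^a$ that is attained for arbitrarily large $\bar n$. We first pass to a family that looks the same in every order. We then show that in such a family a small set is heavy.

\subsection{A symmetric family}
Present subspaces by matrices. By a \emph{property} of a tuple $(S_1,\dots,S_m)$ we mean a first-order statement about it in the language of rings, without parameters. All the conditions below are properties, since they quantify over boundedly many matrices of bounded size. Call a tuple \emph{symmetric} if all its permutations have the same properties.

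\begin{lemma}
Over some algebraically closed field there is a symmetric $\bar s$-family of $m$ subspaces of dimension $L/\theta$ in a space of dimension $L$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:family}(b) and the compactness theorem, over some algebraically closed field there is an infinite sequence of subspaces, any $m$ terms of which form an $\bar s$-family. Let $\cY$ be a minimal Zariski closed subset of the Grassmannian that contains infinitely many terms, counted with multiplicity. Then $\cY$ is irreducible, and each nonempty open subset of it contains infinitely many terms. Choosing the terms one at a time, we see that the $\bar s$-families are dense in the irreducible variety $\cY^m$.

By quantifier elimination in algebraically closed fields, every property defines a constructible set. Hence a property holds at a generic point of $\cY^m$ if and only if it holds on a dense subset of $\cY^m$. A generic point is therefore an $\bar s$-family. Its permutations are generic points too, so it is symmetric.
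\end{IEEEproof}

Fix such a family, with $X$ and $T_j$ as in Appendix~\ref{app:heavy}. The space $X$ does not depend on the order of the family. Hence, if one set of size $t$ is heavy, then all of them are.

\subsection{Operators that annihilate the subspaces one at a time}
Put $h=\lceil\log L\rceil$, $r=4h+2h\lceil\log m\rceil$, and $\Lambda_q=\{q+1,\dots,m\}$. Starting from $V_0=X$, we make the following definitions recursively. For $J\subset\Lambda_q$ let
\[
\cK_q(J)=\{B\in\cB_J:\ B(V_{q-1}\cap S_q)=0\}.
\]
For an interval $I=\{i_1,\dots,i_2\}\subset[q]$ and $Y\subset\Lambda_q$, let $\cP_I(Y)$ be the span of the products
\[
B_{i_2}\cdots B_{i_1},\qquad B_i\in\cK_i(Y_i),\quad Y_i\subset Y,\quad|Y_i|\le4h ,
\]
where the empty product is the identity. Finally, let $V_q=\cP_{[q]}(\Lambda_q)X$, the span of the images of $X$.

By induction, a permutation of $S_{q+1},\dots,S_m$ leaves $V_0,\dots,V_q$ unchanged. It permutes the spaces $\cK_i(J)$, $i\le q$, and $\cP_I(Y)$, $I\subset[q]$, according to its action on $J$ and $Y$.

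The next lemma says that long products need few indices. Its proof uses a fooling-set argument together with the repeated halving familiar from identity testing for branching programs \cite{FS}.

\begin{lemma}\label{lem:few}
$\cP_{[q]}(\Lambda_q)$ is the sum of the spaces $\cP_{[q]}(Y)$ with $Y\subset\Lambda_q$ and $|Y|\le r$.
\end{lemma}

\begin{IEEEproof}
We show by induction on $d$ that if $|I|\le2^d$, then $\cP_I(\Lambda_q)$ is the sum of the $\cP_I(Y)$ with $|Y|\le4h+2hd$. For $d=0$ this is the definition.

For $d\ge1$, split $I$ into consecutive intervals $I_1,I_2$ of length at most $2^{d-1}$, and put $r'=4h+2h(d-1)$. We may assume that $|\Lambda_q|>r'$. By the induction hypothesis, $\cP_I(\Lambda_q)$ is the sum of the spaces $\cP_{I_2}(Y)\cP_{I_1}(Y')$ over all pairs of $r'$-subsets of $\Lambda_q$. Let $\cQ_g$ be the sum over the pairs with $|Y\setminus Y'|\le g$.

Suppose that $\cQ_g\ne\cQ_{g-1}$. Then for some pair with $|Y\setminus Y'|=g$ the product space is not contained in $\cQ_{g-1}$. By symmetry, the same is true of every such pair. Fix one of them, and put $C=Y\cap Y'$ and $H=(Y\cup Y')\setminus C$. For each $g$-subset $G\subset H$ choose
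\[
M_G\in\cP_{I_2}(C\cup G),\qquad M'_G\in\cP_{I_1}(C\cup(H\setminus G)),\qquad M_GM'_G\notin\cQ_{g-1}.
\]
For $G'\ne G$ we have $M_{G'}M'_G\in\cQ_{g-1}$, because $|G'\cap G|<g$. The operators $M_G$ are therefore linearly independent, and $2^g\le\binom{2g}g\le L^2$. Thus $g\le2h$. It follows that $\cP_I(\Lambda_q)=\cQ_{2h}$, and every pair in $\cQ_{2h}$ has $|Y\cup Y'|\le r'+2h$.
\end{IEEEproof}

\begin{lemma}\label{lem:nonzero}
$V_q\ne0$ for $0\le q\le m-3r$.
\end{lemma}

\begin{IEEEproof}
Suppose that $U=V_{q-1}\ne0$ and $V_q=0$. Put $\Lambda=\Lambda_{q-1}$, and for $j\in\Lambda$ let $U_j=\cP_{[q-1]}(\Lambda\setminus\{j\})X$. Consider the following condition on $j$:
\begin{equation}\label{eq:cond}
\text{if }J\subset\Lambda\setminus\{j\},\ |J|\le4h,\ B\in\cB_J,\text{ and }B(U\cap S_j)=0,\text{ then }BU_j=0 .
\end{equation}
It holds for $j=q$ because $V_q=0$. By symmetry, it holds for all $j\in\Lambda$.

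Let $f_J(W)$ be the dimension of the restriction of $\cB_J$ to a subspace $W$. Take $J\subset\Lambda$ with $|J|\le4h$. By Lemma~\ref{lem:few}, the dual of $\cB_J|_U$ has a basis of functionals $B\mapsto\xi(By)$, where $\xi\in V^*$ and $y\in\cP_{[q-1]}(Y)X$ for some $Y\subset\Lambda$ with $|Y|\le r$. Since $|\Lambda\setminus J|\ge2r$, some $j\in\Lambda\setminus J$ belongs to $Y$ for at most half of the basis elements. For this $j$, condition \eqref{eq:cond} gives
\[
f_J(U\cap S_j)\ge f_J(U_j)\ge\tfrac12f_J(U).
\]

The map $\cB_{J+j}|_U\to\Hom(U\cap S_j,V/S_j)$ annihilates $\cB_J|_U$. It annihilates $A_{j,2}B$, where $B\in\cB_J$, only if $B(U\cap S_j)=0$. Hence
\[
f_{J+j}(U)\ge f_J(U)+f_J(U\cap S_j)\ge\tfrac32f_J(U).
\]
Start from $f_\emptyset(U)\ge1$ and repeat this step $4h$ times. We obtain a space of operators of dimension at least $(3/2)^{4h}>4^h\ge L^2$, which is impossible.
\end{IEEEproof}

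\subsection{Completion of the proof}
Put $t=3r$. Since $m\ge3$ and $h\le a\log\theta+1\le3D\log\theta$, we have $t\le54D\log\theta\log m$. The number $y$ of Lemma~\ref{lem:rare} therefore satisfies
\[
y\le\frac{2500\log\theta\log\bar k}{\eps\theta}.
\]
If $y>1/2$, the bound of the theorem is less than $1$, and there is nothing to prove. Otherwise $q=m-t$ is positive.

By Lemma~\ref{lem:nonzero}, some product $B=B_q\cdots B_1$ with $B_i\in\cK_i(Y_i)$, $Y_i\subset\Lambda_q$, and $|Y_i|\le4h$ is nonzero on $X$. For $i\le q$, the partial product $B_{i-1}\cdots B_1$ maps $X$ into $V_{i-1}$ and preserves $S_i$. It thus maps $T_i$ into $V_{i-1}\cap S_i$, which $B_i$ annihilates. So $K=X\cap\ker B$ is a proper subspace of $X$ containing $T_1,\dots,T_q$, and the set $\Lambda_q$ is heavy.

By symmetry, all sets of size $t$ are heavy. Lemma~\ref{lem:rare} now gives $1\le8Ly^a/\eps$, which implies the theorem. \hfill\IEEEQED

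\end{document}
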